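\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\he}{\hat e}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
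\numberwithin{equation}{section}

\begin{document}

\title{Optimal geometric rigidity for singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Friesecke--James--M\"uller rigidity estimate on every compact, oriented, non-collapsed $\RCD$ space without boundary: a map of the space to itself is close to an isometry, with an error that is linear in the distance of its differential from the orientation-preserving isometries. The space need not be a manifold, and its singular set may be dense.
For maps between two such spaces of equal volume, we bound the mean distortion of distances linearly by the elastic energy, with a constant that depends only on the dimension, the lower Ricci bound and the diameter.
Both results rest on a Piola identity for singular spaces, which also yields Reshetnyak's theorem without any curvature bound.
As an application, we prove uniqueness of elastic limits with conic singularities, answering a question of Kupferman, Maor and Shachar.
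\end{abstract}

\tableofcontents

\section{Introduction, main results and applications}

A map of a Euclidean domain whose differential is everywhere a rotation is a rigid motion. This fact, which goes back to Liouville, is stable. Reshetnyak \cite{Res67} proved that maps whose differentials approach $\SO(n)$ in $L^p$ subconverge, up to translations, to a rigid motion. Friesecke, James and M\"uller \cite{FJM02} found the rate (see \cite{CDM14} for $p\ne2$):
\begin{quote}\emph{
Given a bounded, connected Lipschitz domain $\Omega\subset\R^n$ and $1<p<\infty$, every $f\in W^{1,p}(\Omega;\R^n)$ lies within $W^{1,p}$-distance $C\|\dist(df,\SO(n))\|_{L^p}$ of a rigid motion.
}\end{quote}

Motivated by non-Euclidean elasticity, Kupferman, Maor and Shachar \cite{KMS19} extended Reshetnyak's theorem to compact Riemannian manifolds. They asked for the rate, for geometric lower bounds on the elastic energy, and for an extension to metrics with singularities. Conti, Dolzmann and M\"uller \cite{CDM24} obtained the linear rate for maps of a closed smooth manifold to itself; for related recent work see \cite{KM24,Bas26,LN26,CDM26}. As far as we know, all these results concern smooth metrics. The proof in \cite{CDM24} uses a Nash embedding, the harmonic map heat flow and linearization by the exponential map, and its constant depends on all of this smooth structure.

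This paper shows that the linear estimate needs only a lower Ricci bound, and that Reshetnyak's theorem needs no curvature bound.

\subsection{The Piola identity and Reshetnyak's theorem for singular manifolds}

Throughout, $n\ge2$, distances are denoted by $d$, and $\m=\Hh^n$ is the Hausdorff measure. Integrals are taken with respect to $\m$ unless stated otherwise, and $|Du|$ is the total variation measure of a $BV$ function.

\begin{definition}\label{def:sing}
A \textbf{singular manifold} is a compact geodesic space $X$ with the following properties.
\begin{enumerate}
\item[(a)] The measure $\m$ is Ahlfors $n$-regular and supports a $(1,1)$-Poincar\'e inequality. Every $u\in BV(X)$ with $|Du|\le\m$ has a $1$-Lipschitz representative.
\item[(b)] For every $\e>0$ there is an open set $X_\e$ with $\Hh^{n-1}(X\setminus X_\e)=0$ such that, locally uniformly in $x\in X_\e$, all sufficiently small balls $B=B(x,r)$ satisfy $|\m(B)-\omega_nr^n|\le\e r^n$ and contain a Borel set $U$, with $\m(B\setminus U)\le\e r^n$, that has a $(1+\e)$-bi-Lipschitz embedding in $\R^n$.
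\end{enumerate}
By (b), $X$ is rectifiable and has Euclidean tangent spaces a.e. An \textbf{orientation} of $X$ is a measurable orientation of these spaces for which Stokes' formula holds:
\begin{equation}\label{eq:stokes}
\int_X\det(\nabla u_1,\dots,\nabla u_n)=0\qquad\text{for all Lipschitz }u_1,\dots,u_n.
\end{equation}
\end{definition}

Closed manifolds with continuous Riemannian metrics, and closed polyhedral manifolds with arbitrary cone angles, are singular manifolds. So are the spaces of Section~\ref{sec:intro_ricci}.

Let $X,Y$ be oriented singular manifolds. We write $f\in W^{1,p}(X;Y)$ if the functions $w\circ f$, for $1$-Lipschitz $w$, are in $W^{1,p}(X)$ and their gradients have a common majorant in $L^p$. Such a map has an approximate metric differential a.e., whose operator norm we denote by $|df|$. On the set $R$ where this differential is non-degenerate, it comes from a linear map $df:T_xX\to T_{f(x)}Y$, with determinant $J$ and cofactor $\Cof df=J\,df^{-T}$. On $X_0=X\setminus R$ we set $J=0$. The \textbf{distortion} of $f$ is
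\[
e=\dist\bigl(df,\SO(T_xX,T_{f(x)}Y)\bigr)\ \text{ on }R,\qquad e=1+|df|\ \text{ on }X_0 .
\]
The second formula is needed because $f$ may send $X_0$ to points with no tangent space. For smooth manifolds the two formulas are comparable on $X_0$. We write $\he=e+e^n$.

\begin{theorem}[Piola identity]\label{thm:piola}
Let $f\in W^{1,n}(X;Y)$ and let $u$ be Lipschitz on $X$. Let $V$ be a bounded vector field on $Y$ with bounded divergence, supported in an open set $O$. Then
\[
\Bigl|\int_R \bigl(uJ\,(\dv V)\circ f+\ip{\Cof df\,\nabla u,V\circ f}\bigr)\Bigr|
\le C(n)\|V\|_\infty\int_{X_0\cap f^{-1}(O)}|df|^{n-1}|\nabla u| .
\]
\end{theorem}

The right-hand side accounts for the set on which $V\circ f$ is undefined.

\begin{theorem}[Reshetnyak's rigidity for singular manifolds]\label{thm:resh}
Let $X,Y$ be oriented singular manifolds, and let $f_j\in W^{1,p}(X;Y)$ have distortions tending to zero in $L^p$. Assume that $n\le p<\infty$, or that $1\le p<\infty$ and $Y$ is bi-Lipschitz to a finite simplicial complex.
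Then a subsequence converges to a $1$-Lipschitz map $f$ with $df\in\SO$ a.e., in the sense that $w\circ f_j\to w\circ f$ in $W^{1,p}(X)$ for every Lipschitz $w$. If $\m(X)=\m(Y)$, then $f$ is an isometry.
\end{theorem}

In contrast with the smooth case, the limit may be branched, as is the quotient map $S^2\to S^2/\mathbb{Z}_k$.

\subsection{The optimal estimate under a lower Ricci bound}\label{sec:intro_ricci}

By a \textbf{Ricci space} we mean a compact $\RCD(-(n-1),n)$ space with reference measure $\Hh^n$, which has no boundary (its singular set is $\Hh^{n-1}$-null) and is oriented in the sense of \eqref{eq:stokes}. Up to scaling, this class contains all closed oriented Riemannian manifolds and orbifolds, and all compact oriented Alexandrov spaces without boundary. It also contains all compact non-collapsed limits of closed oriented manifolds with a uniform lower Ricci bound; see \cite{CC97,Hon17,BBP24}. A Ricci space need not be a topological manifold, and its singular set may be dense. Set
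\[
E_p(f)=\int_Xe^p+\int_{\{e>1\}}e^n .
\]
Our main result is the following.

\begin{theorem}[Optimal rigidity]\label{thm:main}
Let $X$ be a Ricci space and $1<p<\infty$. There is a constant $C=C(X,p)$ such that for every $f\in W^{1,n}(X;X)$ there is an isometry $\vp$ of $X$ with
\begin{align}
\|d(f,\vp)\|_{L^p}&\le C\,E_p(f)^{1/p},\label{eq:main1}\\
\|\nabla(w\circ f)-\nabla(w\circ\vp)\|_{L^p}&\le C\,(\Lip w+\Lip\Delta w)\,E_p(f)^{1/p}\label{eq:main2}
\end{align}
for every Lipschitz function $w$ with Lipschitz Laplacian.
If $p\ge n$, or if $X$ is bi-Lipschitz to a finite simplicial complex, then the same holds for every $f\in W^{1,p}(X;X)$, with $\int_Xe^p$ in place of $E_p(f)$.
\end{theorem}

The admissible functions $w$ include everything produced by the heat flow. For smooth $X$, taking the components of a Nash embedding recovers the theorem of \cite{CDM24}. The linear rate cannot be improved even in that case.

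The constant in Theorem~\ref{thm:main} must depend on $X$, because a small perturbation of a space can destroy its isometries. The distortion of distances, however, obeys a uniform bound.

\begin{theorem}[Uniform rigidity]\label{thm:unif}
Let $X,Y$ be Ricci spaces of equal volume and of diameter at most $L$. Let $f\in W^{1,n}(X;Y)$ and $\e=\m(X)^{-1}\int_X\he$. Then
\[
\frac1{\m(X)^2}\iint_{X\times X}\bigl|d(f(x),f(x'))-d(x,x')\bigr|\le C\e,
\qquad d_{GH}(X,Y)\le C\e^{1/(2n+1)},
\]
where $C$ depends only on $n$ and $L$.
\end{theorem}

No lower bound on the volume is assumed.

The closest earlier results in singular geometry are Lipschitz-volume rigidity theorems, such as \cite{BBCG12,LW14,BCS23}. They concern maps that are (almost) $1$-Lipschitz, and they do not give a linear rate. Sobolev maps between $\RCD$ spaces are studied in \cite{HS23}.

\paragraph{Sketch of proof}
As in \cite{FJM02,KMS19}, the Piola identity shows that a map of small distortion almost commutes with the Laplacian. We use this in a different way: $f$ acts, up to a linear error, by orthogonal maps on the eigenspaces, and these maps almost preserve integrals of products of eigenfunctions. Orthogonal maps that preserve all such integrals come from isometries. Since the orbits of a compact Lie group are embedded submanifolds, this produces an isometry $\vp$ within a linear error. This step replaces Korn's inequality. Embedding by eigenfunctions goes back to \cite{BBG94}, and recovering isometries from operators that intertwine Laplacians is the subject of \cite{ABE12}.

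Eigenfunctions degenerate near singular points, so at this stage $d(f,\vp)$ is controlled only on a set $A$ of positive measure. Passing to the rest of $X$ one scale at a time would lose a constant factor at each scale. Instead, we show that a small displacement of a typical point, in a ball of any size, changes its distances to the points of $A$ by a proportional amount (Lemma~\ref{lem:generic}). This gives \eqref{eq:main1}. Bounds for the Riesz transform then give \eqref{eq:main2}.

\subsection{Applications}

In non-Euclidean elasticity, $X$ is a body, $Y$ is the ambient space, and the energy density dominates a power of $e$. Theorem~\ref{thm:unif} says that the energy $\int\he$ per unit volume is at least $c(n,L)\,d_{GH}(X,Y)^{2n+1}$ for every configuration. This is an explicit form of the energy gap of \cite{KMS19}, for closed spaces of equal volume.

The second application concerns convergence of manifolds with vanishing elastic distortion, which arises in the homogenization of defects. Uniqueness of the limit was proved in \cite{KMS19} for smooth metrics, and was left open there for conic singularities. We prove it in Section~\ref{sec:app}.

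\paragraph{The role of the exponent $n$}
Theorem~\ref{thm:unif} fails if $\he$ is replaced by $e+e^p$ with $p<n$. Let $X=Y$ be the product of $\R/2\pi\mathbb{Z}$ with an $(n-1)$-sphere of radius $s$, and let $S$ be a reflection of the sphere. Map $(t,\omega)$ to $(t,\omega)$ for $0<t<\pi$, and to $(-t,S\omega)$ for $-\pi<t<0$. For $p<n$, the two pieces can be joined across layers of width $s$ by $W^{1,p}$ maps with point singularities. The mean of $e^p$ is then $O(s)$, although the circle has been folded in two.

\paragraph{Open questions}
\begin{enumerate}
\item Can the second term of $E_p$ be dropped for $p<n$ on every fixed Ricci space? We prove this only when Lipschitz truncation is available.
\item When $\m(X)\ne\m(Y)$, is the convergence in Theorem~\ref{thm:resh} linear for Ricci spaces?
\item Is there a version of Theorem~\ref{thm:main} for bodies with free boundary in a singular ambient space?
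\end{enumerate}

\paragraph{Structure of this paper}
Theorems~\ref{thm:piola}, \ref{thm:resh}, \ref{thm:unif} and \ref{thm:main} are proved, in this order, in Sections~\ref{sec:piola}--\ref{sec:main}. Section~\ref{sec:app} treats convergence of manifolds. The known facts about $\RCD$ spaces that we use are listed in Appendix~\ref{app} as (F1)--(F5).

\section{The Piola identity for singular manifolds}\label{sec:piola}

In this section, constants depend only on $n$.

\subsection{Signed push-forward and elementary fields}

We use the standard first-order calculus on rectifiable spaces with a Poincar\'e inequality \cite{Kir94,Che99,AK00,HKST15}. In particular, after discarding a null set, $R$ is a countable union of Borel sets on which $f$ is bi-Lipschitz. Inspecting singular values gives
\begin{equation}\label{eq:alg}
|df|\le1+e,\quad |J-1|\le C\he,\quad |\Cof df|\le1+C\he,\quad|\Cof df-df|\le C(e+e^{n-1}),
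\end{equation}
the last two on $R$. Moreover, $J\le0$ implies $e\ge1$, and $e<1/2$ implies $J\ge2^{-n}$.

For $f\in W^{1,n}(X;Y)$ and bounded $u$, define
\[
f_\#u(y)=\sum_{x\in R,\ f(x)=y}u(x)\sgn J(x).
\]
By the area formula, $f_\#u\in L^1(Y)$ and
\begin{equation}\label{eq:area}
\int_Y\psi\,f_\#u=\int_XuJ\,\psi\circ f\qquad\text{for bounded Borel }\psi .
\end{equation}
The ordinary push-forward of measures is denoted by $f_*$.

Applying \eqref{eq:stokes} to a product $u_0u_1$ gives
\begin{equation}\label{eq:parts}
\int u_0\det(\nabla u_1,\nabla u_2,\dots,\nabla u_n)=-\int u_1\det(\nabla u_0,\nabla u_2,\dots,\nabla u_n).
\end{equation}
By density, this holds for bounded $W^{1,n}$ functions.

Lipschitz functions $g_0,\dots,g_{n-1}$ on $Y$ define an \emph{elementary field} $V$ by
\[
\ip{V,\xi}=g_0\det(\xi,\nabla g_1,\dots,\nabla g_{n-1}).
\]
By \eqref{eq:parts} on $Y$, $\dv V=\det(\nabla g_0,\dots,\nabla g_{n-1})$. Fix a Lipschitz function $u$ on $X$ and set
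\[
\theta=f_\#u,\qquad\nu=f_*\bigl(|df|^{n-1}|\nabla u|\,\m\bigr).
\]
On $X_0$, the gradients of any $n$ functions of the form $g\circ f$ are linearly dependent. Hence \eqref{eq:area}, and \eqref{eq:parts} on $X$, give
\begin{equation}\label{eq:elem}
\int_Y\theta\dv V=-\int_X(g_0\circ f)\det\bigl(\nabla u,\nabla(g_1\circ f),\dots,\nabla(g_{n-1}\circ f)\bigr).
\end{equation}
On $R$, the integrand on the right equals $\ip{\Cof df\,\nabla u,V\circ f}$. In particular,
\begin{equation}\label{eq:elembound}
\Bigl|\int_Y\theta\det(\nabla g_0,\dots,\nabla g_{n-1})\Bigr|\le\prod_{i\ge1}\Lip g_i\int_Y|g_0|\,d\nu .
\end{equation}

It is not clear that a general field can be approximated by elementary ones together with its divergence. The next lemma allows us to approximate the field alone.

\begin{lemma}\label{lem:bv}
For every bounded field $W$ on $Y$ with bounded divergence,
\[
\Bigl|\int_Y\theta\dv W\Bigr|\le C\int_Y|W|^*\,d\nu,\qquad\text{where}\quad |W|^*(y)=\limsup_{r\to0}\frac1{\m(B(y,r))}\int_{B(y,r)}|W| .
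\]
\end{lemma}

\begin{proof}
Fix a small $\e=\e(n)$ and a Lipschitz function $0\le\chi\le1$ with compact support in $Y_\e$. Let $r$ be so small that Definition~\ref{def:sing}(b) applies to all balls of radius at most $20r$ centered near this support.

Let $B=B(y,r)$ be such a ball. We claim that there are a set $U_B\subset2B$ and a number $c_B$ with
\begin{equation}\label{eq:poinc}
\m(2B\setminus U_B)\le C\e r^n,\qquad\int_{U_B}|\theta-c_B|\le Cr\,\nu(4B).
\end{equation}
Take $U\subset6B$ and an embedding $h:U\to\R^n$ as in (b). Extend the components of $h$ to $2$-Lipschitz functions on $Y$, and translate so that $h(y)=0$. Every point of $5B$ is within $C\e^{1/n}r$ of $U$, so $\bigl||h(z)|-d(z,y)\bigr|\le r/2$ on $5B$. Let $\Omega$ be the ball of radius $3r$ about $0\in\R^n$, and set
\[
\Theta(\xi)=\sum_{z\in5B,\ h(z)=\xi}\theta(z)\sgn\det dh(z),\qquad\xi\in\Omega .
\]
For $\zeta\in C_c^\infty(\Omega)$, the function $g_0=\one_{5B}\,\zeta\circ h$ is Lipschitz and supported in $4B$. Apply \eqref{eq:elembound} to $g_0$ and $n-1$ components of $h$. By the area formula, this gives $|D\Theta|(\Omega)\le C\nu(4B)$. Therefore $\int_\Omega|\Theta-c|\le Cr\nu(4B)$ for some $c$.

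Let $U_B$ consist of the points $z\in U\cap2B$ with $h(z)\notin h(5B\setminus U)$. The first bound in \eqref{eq:poinc} holds because $h$ is Lipschitz on $Y$ and bi-Lipschitz on $U$. On $U_B$ we have $\Theta\circ h=\theta\sgn\det dh$. By \eqref{eq:stokes}, the same argument applies to $\theta=1$ with $\nu=0$, and it shows that $\sgn\det dh$ is a.e.\ constant on $U_B$. This proves \eqref{eq:poinc}.

Now take balls $B_i=B(y_i,r)$ centered at a maximal $r/2$-separated set near the support of $\chi$, and a subordinate $C/r$-Lipschitz partition of unity $\chi_i$. If $B_i$ meets $B_j$, then $\m(U_{B_i}\cap U_{B_j})\ge r^n/C$, so
\[
|c_{B_i}-c_{B_j}|\le Cr^{1-n}\bigl(\nu(4B_i)+\nu(4B_j)\bigr).
\]
Let $\tau$ denote truncation to an interval $[-T,T]$, and set $\theta_r=\sum_i\tau(c_{B_i})\chi_i$. On the support of $\chi$,
\[
|\nabla\theta_r|(z)\le Cr^{-n}\nu(B(z,5r)).
\]
By \eqref{eq:poinc}, $\theta_r\to\tau\circ\theta$ at every Lebesgue point of $\theta$ in this support at which $\nu$ has finite upper density, hence a.e. Integration by parts, Fubini's theorem and the reverse Fatou lemma give
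\[
\Bigl|\int(\tau\circ\theta)\dv(\chi W)\Bigr|\le\limsup_{r\to0}\int\chi|W||\nabla\theta_r|\le C\int|W|^*d\nu .
\]
Since $Y\setminus Y_\e$ is compact and $\Hh^{n-1}$-null, we can let $\chi\to1$ in $L^1$ with $\int|\nabla\chi|\to0$. Finally, let $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:piola}}

We may assume that $\|V\|_\infty=1$. Exhaust $O$, up to a set of small measure, by finitely many disjoint compact sets, each carrying an almost isometric chart. Extend the coordinates to $2$-Lipschitz functions on $Y$. On each of these sets, the $n$ elementary fields defined by $g_0=1$ and $n-1$ of the coordinates form an almost orthonormal frame. Expand $V$ in these frames. Approximate the coefficients in $L^1$ by uniformly bounded Lipschitz functions supported in $O$, with disjoint supports for different charts.

This produces finite sums $V_j$ of elementary fields, supported in $O$, such that $|V_j|\le C$ and $V_j\to V$ in measure. Write $\nu=\nu_R+\nu_0$ for the contributions of $R$ and $X_0$, so that $\nu_R\ll\m$. By \eqref{eq:elem},
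\[
\Bigl|\int_Y\theta\dv V_j+\int_R\ip{\Cof df\,\nabla u,V_j\circ f}\Bigr|\le C\nu_0(O).
\]
By Lemma~\ref{lem:bv}, replacing $V_j$ by $V$ changes the left-hand side by at most
\[
C\int|V-V_j|\,d\nu_R+C\nu_0(O).
\]
The first term tends to zero, and \eqref{eq:area} completes the proof. \qed

\subsection{Degree and the inverse map}

Recall \cite{DiM14} that for open $O$, $|D\theta|(O)$ is the supremum of $\int\theta\dv V$ over fields with $|V|\le1$, bounded divergence and support in $O$. Theorem~\ref{thm:piola} with $u=1$ and the Poincar\'e inequality therefore show that $f_\#1$ is a.e.\ equal to an integer, which we call $\deg f$. Thus
\begin{equation}\label{eq:deg}
f_*(J\m)=(\deg f)\,\m .
\end{equation}
For maps of degree one, $f_\#u$ serves as a substitute for $u\circ f^{-1}$.

\begin{lemma}\label{lem:sheet}
Let $f\in W^{1,n}(X;Y)$ have degree one. Set $\mu=f_*(\he\,\m)$, and let $X_1$ be the set of $x\in R$ such that $e(x)<1/2$ and $f(x)$ has no other preimage in $R$. Then
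\begin{equation}\label{eq:sheet}
|f_*\m-\m|\le C\mu,\qquad f_*(\one_{X_1}\m)\le2^n\m,\qquad f_*(\one_{X\setminus X_1}\m)\le Cf_*(\one_{\{e\ge1/2\}}\he\,\m)\le C\mu .
\end{equation}
For every $1$-Lipschitz function $u$ on $X$,
\begin{equation}\label{eq:inverse}
|Df_\#u|\le\m+C\mu,\qquad(f_\#u)\circ f=u\ \text{ on }X_1 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:alg} and \eqref{eq:deg}. The second holds because $f$ is injective on $X_1$, where $J\ge2^{-n}$.

For the third, only the points with $e<1/2$ need attention. Let $N^\pm(y)$ count the preimages of $y$ in $R$ with $\pm J>0$. Since $N^+-N^-=1$ a.e., we have $N^+\le2N^-$ at almost every point with more than one preimage. The points of $X\setminus X_1$ with $e<1/2$ therefore contribute at most $2^{n+1}N^-\m=2^{n+1}f_*(J^-\m)$. Now use $J^-\le C\one_{\{e\ge1\}}\he$.

Finally, Theorem~\ref{thm:piola} and \eqref{eq:alg} give $|Df_\#u|\le f_*\m+C\mu$, which proves \eqref{eq:inverse}.
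\end{proof}

\section{Reshetnyak's theorem for singular manifolds}\label{sec:resh}

We write $M\nu(x)=\sup_{r>0}\nu(B(x,r))/\m(B(x,r))$ for the maximal function, and $Mg=M(g\m)$. The following truncation is the one used in \cite{FJM02,KMS19}.

\begin{lemma}\label{lem:trunc}
Let $1\le p<\infty$, and let $Y$ be bi-Lipschitz to a finite simplicial complex. There is $C=C(X,Y,p)$ such that for every $f\in W^{1,p}(X;Y)$ with $\int e^p\le1/C$ there is a $C$-Lipschitz map $\tilde f:X\to Y$ with
\[
E_p(\tilde f)+\|d(f,\tilde f)\|_{L^p}^p+\|\nabla(w\circ f-w\circ\tilde f)\|^p_{L^p}\le C\int_Xe^p
\]
for all $1$-Lipschitz $w$.
\end{lemma}

\begin{proof}
Let $Z=\{M|df|\le4\}$. Since $|df|\le2+2e\one_{\{e\ge1\}}$, the weak maximal inequality gives $\m(X\setminus Z)\le C\int e^p$. By the Poincar\'e inequality, $f$ is $C$-Lipschitz on $Z$ outside a null set. Realize $Y$ as a finite complex in some $\R^N$, which is a Lipschitz retract of a neighborhood, and extend $f|_Z$ to a Lipschitz map into $\R^N$. If $\int e^p$ is small, then by Ahlfors regularity every point is close to $Z$, so the extension takes values in this neighborhood. Composing with the retraction gives $\tilde f$. On $Z$, the maps $f$ and $\tilde f$ and their differentials agree a.e. On $X\setminus Z$, all the integrands are at most $C(1+e^p)$.
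\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resh}]
By Lemma~\ref{lem:trunc}, we may assume that $p\ge n$. Let $e_j$ and $J_j$ be the distortion and the determinant of $f_j$.

\step{Step I: Compactness}
Apply Rellich's theorem to the functions $d(y,f_j(\cdot))$, for $y$ in a countable dense set. Since $Y$ is compact, a subsequence of $f_j$ converges a.e.\ to a map $f$. By \eqref{eq:alg} and lower semicontinuity, $|\nabla d(y,f(\cdot))|\le1$. By Definition~\ref{def:sing}(a), $f$ is $1$-Lipschitz.

\step{Step II: $df\in\SO$ almost everywhere}
By \eqref{eq:deg}, $(\deg f_j)\m(Y)=\int J_j\to\m(X)$. Hence $k=\m(X)/\m(Y)$ is an integer, and $\deg f_j=k$ for large $j$.

Choose Lipschitz functions with $I=\int_Yg_0\det(\nabla g_1,\dots,\nabla g_n)\ne0$. The determinants $\det(\nabla(g_1\circ f_j),\dots,\nabla(g_n\circ f_j))$ are equi-integrable, because $e_j\to0$ in $L^n$. As in Euclidean space, \eqref{eq:parts} and induction on the number of entries that depend on $j$ show that they converge weakly in $L^1$ to the corresponding determinant for $f$. Multiplying by $g_0\circ f_j$ and integrating gives $kI=(\deg f)I$. Therefore $\int J=\m(X)$. Since $|df|\le1$, this forces $df\in\SO$ a.e.

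\step{Step III: Strong convergence}
Let $w$ be $1$-Lipschitz. By \eqref{eq:alg} and \eqref{eq:deg},
\[
\int_X|\nabla(w\circ f_j)|^2=\int_XJ_j\,|\nabla w|^2\circ f_j+o(1)\longrightarrow k\int_Y|\nabla w|^2=\int_X|\nabla(w\circ f)|^2 .
\]
So the gradients converge strongly in $L^2$. Being dominated by $1+e_j$, they converge in $L^p$.

\step{Step IV: Equal volumes}
If $k=1$, apply Lemma~\ref{lem:sheet} to $f$, for which $\mu=0$. It shows that $f_*\m=\m$, so $f$ is onto. It also shows that every $1$-Lipschitz function on $X$ has the form $\theta\circ f$ with $\theta$ $1$-Lipschitz on $Y$. Taking distance functions, we conclude that $f$ does not decrease distances.
\end{proof}

\section{Distortion of distances under a lower Ricci bound}\label{sec:unif}

The following lemma is a form of the segment inequality of Cheeger and Colding \cite{CC96}, for $BV$ functions.

\begin{lemma}\label{lem:segment}
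Let $X$ be a Ricci space of diameter at most $L$, and let $\nu$ be a finite measure on $X$. Let $\theta_j$ be a sequence in $BV(X)$ with $|D\theta_j|\le\m+\nu$, and set
\[
\Sigma(z,z')=\sup_j\bigl(|\theta_j(z)-\theta_j(z')|-d(z,z')\bigr)_+ .
\]
Then $\iint\Sigma\le C(n,L)\,\m(X)\nu(X)$. Moreover, for almost every $z$ and all $s>0$,
\[
\int_{B(z,s)}\Sigma(z,\cdot)\le C(X)\,s^{n+1}M\nu(z).
\]
\end{lemma}

\begin{proof}
Let $P_t$ be the heat semigroup, and choose $t_i\to0$ such that $P_{t_i}\theta_j\to\theta_j$ a.e.\ for every $j$. By (F4), the slope of $P_t\theta_j$ is at most $\exp((n-1)t)(1+P_t\nu)$ everywhere. Integrating along the geodesic $\gamma_{z,z'}:[0,1]\to X$ gives, for a.e.\ $z$ and a.e.\ $z'$,
\[
\Sigma(z,z')\le\liminf_i\ d(z,z')\int_0^1P_{t_i}\nu(\gamma_{z,z'}(\tau))\,d\tau .
\]
We now use Fatou's lemma and (F1). For the first bound, integrate first in $z'$ when $\tau\ge1/2$, and first in $z$ when $\tau<1/2$. For the second,
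\[
\int_{B(z,s)}P_t\nu(\gamma_{z,z'}(\tau))\,dz'\le C\tau^{-n}\int_{B(z,\tau s)}P_t\nu\le Cs^nM\nu(z),
\]
where the last step uses Ahlfors regularity and the Gaussian upper bound for the heat kernel.
\end{proof}

Let $f:X\to Y$ be a $W^{1,n}$ map of degree one between Ricci spaces, and write
\[
\sigma(x,x')=d(f(x),f(x'))-d(x,x').
\]
We apply the lemma twice, using dense sequences $x_j\in X$ and $y_j\in Y$. On $X$ we take $\theta_j=d(y_j,f(\cdot))$ and $\nu=e\m$, and call the resulting function $\Sigma_X$. On $Y$ we take $\theta_j=f_\#d(x_j,\cdot)$ and $\nu=C\mu$, which is allowed by \eqref{eq:inverse}, and call the result $\Sigma_Y$. Then
\begin{equation}\label{eq:twosided}
\sigma_+=\Sigma_X\ \text{ on }X\times X,\qquad\sigma_-(x,x')=\Sigma_Y(f(x),f(x'))\ \text{ on }X_1\times X_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We may assume that $\e$ is small. Then $\deg f=1$, because $|\deg f-1|\le C\e$. The first estimate follows from \eqref{eq:twosided}, Lemma~\ref{lem:segment} and \eqref{eq:sheet}; outside $X_1\times X_1$ we use $|\sigma|\le L$.

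For the second estimate, normalize the measures to have mass one, and let $s=\e^{1/(2n+1)}$. Take the balls of radius $s$ about maximal $2s$-separated sets in $X$ and in $Y$. By the Bishop--Gromov inequality, each has measure at least $cs^n$. By \eqref{eq:sheet}, the preimages of the balls in $Y$ have measure at least $cs^n/2$. Choose one point, independently and uniformly, in each ball in $X$ and in each of these preimages. The expected sum of $|\sigma|$ over all pairs of chosen points is at most $C\e s^{-2n}=Cs$. So for some choice, $f$ distorts distances between these points by at most $Cs$. The points are $3s$-dense in $X$, and their images are $3s$-dense in $Y$.
\end{proof}

\section{The optimal rigidity estimate}\label{sec:main}

In this section $X$ is a fixed Ricci space of diameter $L$, and constants may depend on $X$.

\subsection{Distances to a fixed set detect small displacements}

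For a Borel set $A\subset X$ of positive measure, define
\[
F_A(z,z')=\int_A|d(z,y)-d(z',y)|\,dy .
\]
This function is continuous. By (F2), it is positive for $z\ne z'$.

\begin{lemma}\label{lem:generic}
There are $r_0,\eta,c_0\in(0,1)$, depending on $X$ and $A$, such that every ball $B=B(x,r)$ with $r\le r_0$ contains a set $U$, with $\m(U)\ge\frac9{10}\m(B)$, for which
\[
F_A(z,z')\ge c_0\,d(z,z')\qquad\text{whenever }z\in U\text{ and }d(z,z')\le\eta r .
\]
\end{lemma}

\begin{proof}
Let $a=\m(A)$. Choose $\ell\in(0,\min(1,L))$ such that all balls of radius $2\ell$ have measure at most $a/4$, and set $r_0=\ell$. Let $A'=A\setminus B(x,2\ell)$. Then $\m(A')\ge3a/4$, and $d(z,y)\ge\ell$ for $z\in B$ and $y\in A'$.

We first show that most geodesics from $A'$ continue beyond $z$. For small $\kappa>0$, let $A_z$ be the set of $y\in A'$ for which some point $y'$ satisfies
\[
d(z,y')=\kappa\ell r,\qquad d(y,y')=d(y,z)+d(z,y').
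\]
Fix $y\in A'$. If $z_1\in B(x,(1-\kappa L)r)$, then the point $z=\gamma_{y,z_1}(1-\kappa r)$ lies in $B$, and $y\in A_z$. By (F1) and the Bishop--Gromov inequality,
\[
\m\{z\in B:y\notin A_z\}\le C\kappa\,\m(B).
\]
By Fubini's theorem, we can fix $\kappa$ such that $\m(A_z)\ge a/2$ for all $z\in B$ outside a set of measure $\m(B)/20$.

Let $\Lambda$ be large and let $\e<1/20$ be small; both are fixed below. By (F5), there is $\kappa'=\kappa'(\e)$ such that, for all $z\in B$ outside a set of measure $\m(B)/20$, every ball $B(z,\varrho)$ with $\varrho\le\kappa'r$ admits a map to $\R^n$ that changes distances by at most $\e\varrho$. Let $U$ be the set of $z\in B$ having both properties.

Fix $z\in U$ and $z'$ with $0<s=d(z,z')\le\eta r$. Set $t=\Lambda s$ and $\varrho=2Lt$. We take $\eta$ so small that $t\le1$, $Lt\le\kappa\ell r$ and $\varrho\le\kappa'r$. Let $g=d(z',\cdot)-d(z,\cdot)$.

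For a.e.\ $y\in A_z$, let $w=\gamma_{z,y}(t)$, and let $w'$ be the point on a geodesic from $z$ to $y'$ with $d(z,w')=d(z,w)$. The points $w',z,w,y$ lie on one geodesic, in this order. The triangle inequality gives
\begin{equation}\label{eq:sandwich}
-g(w')\le g(y)\le g(w).
\end{equation}
Let $\iota:B(z,\varrho)\to\R^n$ be a map as above, with $\iota(z)=0$, and write $\xi=\iota(w)$ and $\zeta=\iota(z')$. Set $\beta=\Lambda^{-1}+\Lambda\sqrt\e$. When $\beta$ is small, we have $|\xi|\ge\ell t/2$ and $s/2\le|\zeta|\le2s$. The parallelogram law gives $|\iota(w')+\xi|\le C\sqrt\e\,\varrho$. Expanding Euclidean distances to first order,
\[
g(w)=-\ip{\zeta,\xi/|\xi|}+O(\beta s),\qquad g(w')=\ip{\zeta,\xi/|\xi|}+O(\beta s).
\]
By \eqref{eq:sandwich}, $g(y)=-\ip{\zeta,\xi/|\xi|}+O(\beta s)$.

Thus, if $|g(y)|\le\beta s$, then $\iota(w)$ is within $C\beta\varrho$ of the hyperplane $\zeta^\perp$. The points $w\in B(z,\varrho)$ with this property are covered by $C\beta^{1-n}$ balls of radius $C\beta\varrho$, whose total measure is at most $C\beta\varrho^n$. By (F1),
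\[
\m\{y\in A_z:|g(y)|\le\beta s\}\le Ct^{-n}\beta\varrho^n\le C\beta .
\]
Here $C$ does not depend on $\Lambda$ or $\e$. Choose first $\Lambda$ and then $\e$ so that $C\beta\le a/4$. Then $F_A(z,z')\ge\beta sa/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The last assertion of the theorem follows from the first. Indeed, $E_p\le2\int e^p$ for $p\ge n$, and in the other case we use Lemma~\ref{lem:trunc}. The estimates are trivial when the energy is bounded below, so we assume that $E=E_p(f)$ is small. Then
\[
\e:=\int_X\he\le CE^{1/p}
\]
is small, and $\deg f=1$.

\step{Step I: $f$ almost preserves the eigenspaces}
Let $w$ be Lipschitz, with Lipschitz Laplacian. Apply Theorem~\ref{thm:piola} to $V=\nabla w$, and use \eqref{eq:alg}. For every Lipschitz $u$,
\begin{equation}\label{eq:weak}
\Bigl|\int\ip{\nabla u,\nabla(w\circ f)}+\int u\,(\Delta w)\circ f\Bigr|
\le C\Lip w\int(e+e^{n-1})|\nabla u|+C\|\Delta w\|_\infty\int\he\,|u| .
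\end{equation}
Let $\mathcal{E}_0,\mathcal{E}_1,\dots$ be the eigenspaces of $-\Delta$, with eigenvalues $\lambda_i$ and orthogonal projections $\Pi_i$. They are finite-dimensional and consist of Lipschitz functions. Let $w\in\mathcal{E}_i$ have unit norm. For $h\in L^\infty$, by (F4), the equation $(-\Delta-\lambda_i)u=h-\Pi_ih$ has a solution with $\|u\|_\infty+\Lip u\le C_i\|h\|_\infty$. Inserting it in \eqref{eq:weak} and taking the supremum over $h$,
\[
\|w\circ f-\Pi_i(w\circ f)\|_{L^1}\le C_i\e .
\]
By \eqref{eq:sheet}, $|f_*\m-\m|$ has mass at most $C\e$. Since all the functions involved are bounded, the map $w\mapsto\Pi_i(w\circ f)$ preserves the inner product of $\mathcal{E}_i$ up to $C_i\e$. It is therefore within $C_i\e$ of an orthogonal map $T_i$.

Regard $T=(T_i)$ as an element of the compact group $G=\prod_i\mathrm{O}(\mathcal{E}_i)$, and set $\mathcal{V}_j=\mathcal{E}_0\oplus\dots\oplus\mathcal{E}_j$. For unit vectors $w,w_1,\dots,w_l\in\mathcal{V}_j$, with $l\le j$, we obtain
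\begin{equation}\label{eq:moments}
\|w\circ f-Tw\|_{L^1}\le C_j\e,\qquad\Bigl|\int Tw_1\cdots Tw_l-\int w_1\cdots w_l\Bigr|\le C_j\e .
\end{equation}

\step{Step II: Choice of the isometry}
Let $H_j\subset G$ be the closed subgroup that preserves exactly the multilinear forms $\int w_1\cdots w_l$ on $\mathcal{V}_j$, for $l\le j$. Let $H=\bigcap_jH_j$. We claim that every $S\in H$ has the form $Sw=w\circ\vp$ for an isometry $\vp$.

Let $(w_i)$ be an orthonormal basis of eigenfunctions. The maps $\Psi=(w_i)$ and $\Psi'=(Sw_i)$ are topological embeddings of $X$ in $\R^{\mathbb{N}}$. The compactly supported measures $\Psi_*\m$ and $\Psi'_*\m$ have the same moments. They are therefore equal, and so are their supports $\Psi(X)$ and $\Psi'(X)$. Thus $\vp=\Psi^{-1}\circ\Psi'$ is a measure-preserving homeomorphism with $w\circ\vp=Sw$. It preserves the heat kernel, and hence, by (F4), the distance. This proves the claim.

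Fix $k$, and let $\pi_k$ denote restriction to $\mathcal{V}_k$. The groups $\pi_k(H_j)$ form a decreasing sequence of compact Lie groups, so the sequence is eventually constant. By compactness of $G$, its intersection is $\pi_k(H)$. Fix $j\ge\max(k,2)$ with $\pi_k(H_j)=\pi_k(H)$.

The compact Lie group $\pi_j(G)$ acts linearly on a finite-dimensional space of multilinear forms. The subgroup $\pi_j(H_j)$ is the stabilizer of one vector $\tau$ in this space, namely the collection of the forms above. The orbit map induces a smooth embedding of the compact manifold $\pi_j(G)/\pi_j(H_j)$. Consequently,
\[
\dist(\pi_jT,\pi_j(H_j))\le C|T\tau-\tau|\le C\e ,
\]
by \eqref{eq:moments}. Restricting to $\mathcal{V}_k$ and using the claim, we find an isometry $\vp$ such that
\begin{equation}\label{eq:finite}
\|\Phi\circ f-\Phi\circ\vp\|_{L^1}\le C_k\e,
\end{equation}
where the components of $\Phi$ are an orthonormal basis of $\mathcal{V}_k$.

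\step{Step III: The displacement on a set of positive measure}
We claim that for some $k$ there is a set $A$ of positive measure, depending only on $X$, such that
\begin{equation}\label{eq:A}
d(z,z')\le C|\Phi(z)-\Phi(z')|\qquad\text{for all }z\in A,\ z'\in X .
\end{equation}
Take a bi-Lipschitz chart defined on a compact set $K$ of positive measure. Finite sums of eigenfunctions are dense in $W^{1,2}$, so they approximate the (extended) coordinates. Hence, for large $k$, $d\Phi$ is injective on a subset of $K$ of positive measure. Let $z$ be a point of this subset that is a density point of $K$, and at which $\Phi$ is differentiable in the chart. Every $z'$ is within $o(d(z,z'))$ of $K$, and $\Phi$ is Lipschitz. Therefore
\[
\liminf_{z'\to z}\frac{|\Phi(z)-\Phi(z')|}{d(z,z')}>0 .
\]
Passing to a subset $A$ of positive measure, we obtain \eqref{eq:A} for $d(z,z')$ less than some fixed $\varrho>0$. After increasing $k$, the map $\Phi$ also separates all pairs at distance at least $\varrho$. This proves the claim.

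Apply Step II with this $k$. Replace $f$ by $f\circ\vp^{-1}$, transporting the orientation of the domain by $\vp$. This preserves the energy and the degree, and allows us to assume that $\vp$ is the identity. Write $\delta(x)=d(x,f(x))$. By \eqref{eq:finite} and \eqref{eq:A},
\begin{equation}\label{eq:onA}
\int_A\delta\le C\e .
\end{equation}

\step{Step IV: A pointwise bound for the displacement}
Let $\mu$ and $X_1$ be as in Lemma~\ref{lem:sheet}. We prove that
\begin{equation}\label{eq:pointwise}
\delta(x)\le C\bigl(Me(x)+M\mu(x)\bigr)\qquad\text{for a.e. }x .
\end{equation}
Fix a Lebesgue point $x$ of $\delta$, with $\delta(x)>0$, at which Lemma~\ref{lem:segment} applies to $\Sigma_X$. Write $h=Me(x)+M\mu(x)$, and note that $\e=\mu(X)\le Ch$. We may assume that $h\le h_0$, where $h_0>0$ is chosen below. By the triangle inequality and \eqref{eq:onA}, for every $z$,
\begin{equation}\label{eq:FA}
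F_A(z,f(z))\le C\e+\int_X|\sigma(z,y)|\,dy .
\end{equation}

\emph{Choice of a scale.} Let $r_0,\eta,c_0$ be as in Lemma~\ref{lem:generic}. The proportion of $B(x,s)$ on which $\delta>\eta s$ vanishes for large $s$ and tends to $1$ as $s\to0$. Let $r/2$ be the largest power of $2$ for which it is at least $1/10$, and let $B=B(x,r)$. Then
\begin{equation}\label{eq:scale}
\m(B\cap\{\delta>\eta r\})<\tfrac1{10}\m(B),\qquad\m(B\cap\{\delta>\eta r/2\})\ge c_1\m(B),
\end{equation}
where $c_1>0$ depends only on the doubling constant.

If $r>r_0$, then \eqref{eq:scale} and the positivity of $F_A$ give $\int F_A(z,f(z))\,dz\ge c$. By \eqref{eq:FA} and Theorem~\ref{thm:unif}, $\e\ge c$, and \eqref{eq:pointwise} follows. So assume that $r\le r_0$.

\emph{Typical points.} Let $\Lambda\ge1$ be a large constant, and take $h_0$ small depending on $\Lambda$. Suppose that $z\in B$ satisfies $Me(z)\le\Lambda h$ and that Lemma~\ref{lem:segment} applies at $z$. By \eqref{eq:twosided} and \eqref{eq:scale}, there is $y\in B$ with $\delta(y)\le\eta r$ and $\sigma(z,y)\le C\Lambda hr\le r$. Hence $\delta(z)\le6r$. In particular,
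\begin{equation}\label{eq:6r}
\delta(x)\le6r .
\end{equation}
Call $z\in B$ \emph{typical} if $z\in X_1$, $Me(z)\le\Lambda h$, $M\mu(f(z))\le\Lambda h$, and Lemma~\ref{lem:segment} applies at $z$ and at $f(z)$. The local weak maximal inequality gives
\[
\m\{y\in7B:Me(y)+M\mu(y)>\Lambda h\}\le C\Lambda^{-1}\m(B).
\]
By \eqref{eq:sheet},
\begin{equation}\label{eq:notX1}
\m\{z\in B\setminus X_1:\delta(z)\le6r\}\le C\mu(7B)\le Ch\,\m(B).
\end{equation}
Together with $f_*(\one_{X_1}\m)\le2^n\m$, these bounds show that the atypical points occupy a proportion at most $C(\Lambda^{-1}+h)$ of $B$. Fix $\Lambda$, and decrease $h_0$, so that this is less than $\min(c_1,1/10)$.

For typical $z$, Lemma~\ref{lem:segment}, \eqref{eq:twosided} and \eqref{eq:sheet} give
\begin{equation}\label{eq:typical}
\int_{B\cap X_1\cap\{\delta\le r\}}|\sigma(z,\cdot)|\le Ch\,r^{n+1},\qquad\int_X|\sigma(z,\cdot)|\le Ch .
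\end{equation}
For the first bound, note that $f$ maps the domain of integration into $B(f(z),9r)$. For the second, we also use $\m(X\setminus X_1)\le C\e\le Ch$.

\emph{Most points of $B$ move by a definite fraction of $r$.} By (F5), there is $c_2\in(0,1)$ such that
\begin{equation}\label{eq:bisector}
\m\{y\in B:|d(z,y)-d(z',y)|\le2c_2r\}\le\tfrac1{100}\m(B)
\end{equation}
whenever $z,z'\in7B$ and $d(z,z')\ge\eta r/2$. We claim that, if $h_0$ is small enough,
\begin{equation}\label{eq:moves}
\m(B\cap\{\delta\le c_2r\})<\tfrac1{10}\m(B).
\end{equation}
Suppose not. By \eqref{eq:scale}, there is a typical $z$ with $\delta(z)>\eta r/2$. Apply \eqref{eq:bisector} with $z'=f(z)$, and use \eqref{eq:notX1}. We find a set of points $y\in B\cap X_1$, of measure at least $\m(B)/20$, on which $\delta(y)\le c_2r$ and
\[
|\sigma(z,y)|\ge|d(f(z),y)-d(z,y)|-\delta(y)\ge c_2r .
\]
For small $h_0$, this contradicts the first bound in \eqref{eq:typical}.

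\emph{Conclusion.} By \eqref{eq:scale} and \eqref{eq:moves}, there is a typical point $z$ in the set $U$ of Lemma~\ref{lem:generic} with $c_2r<\delta(z)\le\eta r$. That lemma, \eqref{eq:FA} and the second bound in \eqref{eq:typical} give
\[
c_0c_2r\le F_A(z,f(z))\le Ch .
\]
With \eqref{eq:6r}, this proves \eqref{eq:pointwise}.

\step{Step V: Proof of \eqref{eq:main1}}
Write $\mu=\mu_1+\mu_2$ for the contributions of $X_1$ and $X\setminus X_1$. On $X_1$, $f$ is injective, $J\ge2^{-n}$ and $\he\le2e$. So $\mu_1$ has a density whose $L^p$ norm is at most $C\|e\|_{L^p}$. By \eqref{eq:sheet},
\[
\mu_2(X)\le\int_{\{e\ge1/2\}}\he+\m(X\setminus X_1)\le CE .
\]
Since $\delta\le L$, \eqref{eq:pointwise} gives $\delta\le C(Me+M\mu_1+\min(1,M\mu_2))$. The strong maximal inequality bounds the first two terms in $L^p$ by $CE^{1/p}$. For the third, since $p>1$, the weak maximal inequality gives $\int\min(1,M\mu_2)^p\le C\mu_2(X)$. Hence $\int\delta^p\le CE$.

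\step{Step VI: Proof of \eqref{eq:main2}}
Normalize so that $\Lip w+\Lip\Delta w\le1$. Then $\|\Delta w\|_\infty\le L$, because $\Delta w$ has mean zero. Let $v=w\circ f-w$, and let $b>0$ be as in (F4). By \eqref{eq:weak} and the Hahn--Banach theorem, for all Lipschitz $u$,
\[
\int\bigl(\ip{\nabla v,\nabla u}+b\,vu\bigr)=\int\bigl(\ip{Q,\nabla u}+Q_0u\bigr),
\]
where $|Q|\le C(e+e^{n-1})$ and $|Q_0|\le C(\he+\delta)$.

By (F4), the operators $\nabla(b-\Delta)^{-1}\dv$ and $\nabla(b-\Delta)^{-1}$ are bounded on $L^s$ for all $1<s<\infty$. Fix $1<q<\min(p,n/(n-1))$. By duality with Morrey's embedding $W^{1,q'}\subset L^\infty$, the second operator also maps $L^1$ to $L^q$. By density, we may test the identity with $u=(b-\Delta)^{-1}\dv W$ for bounded $W$, which gives
\[
\nabla v=\nabla(b-\Delta)^{-1}(Q_0-\dv Q).
\]
As in \cite{CDM14}, we split the data according to size. Separating $\{e\le1\}$ from $\{e>1\}$, we obtain $\nabla v=W_1+W_2$ with
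\[
\|W_1\|_{L^p}\le C(\|e\|_{L^p}+\|\delta\|_{L^p})\le CE^{1/p},\qquad\|W_2\|_{L^q}\le C(E^{1/q}+E).
\]
Since also $|\nabla v|\le2+e$, we have $|\nabla v|\le|W_1|+e+\min(2,|W_2|)$. Therefore
\[
\int|\nabla v|^p\le C\int\bigl(|W_1|^p+e^p+|W_2|^q\bigr)\le CE .
\]
This completes the proof. \qed

\section{Applications to convergence of manifolds}\label{sec:app}

Consider compact, connected, oriented Lipschitz $n$-manifolds, possibly with boundary, whose doubles are singular manifolds that are bi-Lipschitz to finite simplicial complexes. We call them \emph{bodies}. (When the boundary is empty, no doubling is performed.) Polyhedral manifolds are bodies. So are locally flat surfaces with finitely many interior cone points, of arbitrary angles, and with polygonal or smooth boundary.

Following \cite[Section~4]{KMS19}, we say that bodies $X_j$ \emph{converge to $X$ with exponents $p,q$} if there are bi-Lipschitz homeomorphisms $F_j:X\to X_j$ such that, for both $F_j$ and $F_j^{-1}$, the $L^p$ norm of $e$ and the $L^q$ norm of $J-1$ tend to zero.

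\begin{theorem}
Let $q>1$ and $p\ge2+1/(q-1)$. If $X_j$ converges with exponents $p,q$ both to $X$ and to $Y$, then $X$ and $Y$ are isometric.
\end{theorem}

\begin{proof}
Let $F_j:X\to X_j$ and $G_j:Y\to X_j$ be the corresponding maps, and set $f_j=G_j^{-1}\circ F_j$. The convergence of the determinants gives $\m(X)=\m(Y)$. We estimate the distortion of $f_j$ as in \cite{KMS19}. By the chain rule,
\[
e_{f_j}\le C\bigl(e_{G_j^{-1}}\circ F_j\bigr)|dF_j|+e_{F_j}.
\]
A change of variables and H\"older's inequality give
\[
\int_X\bigl(e_{G_j^{-1}}\circ F_j\bigr)|dF_j|\le\|e_{G_j^{-1}}\|_{L^{p'q'}}\,\|J_{F_j^{-1}}\|_{L^q}^{1/p'}\,\|dF_j\|_{L^p}.
\]
The assumption on the exponents says that $p'q'\le p$. Hence $e_{f_j}\to0$ in $L^1$.

The maps $f_j$ are homeomorphisms, so they extend to maps between the doubles, again with distortion tending to zero in $L^1$. By Theorem~\ref{thm:resh}, a subsequence converges to an isometry of the doubles. The limit maps each half into the corresponding half, and so it restricts to an isometry of $X$ onto $Y$.
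\end{proof}

\appendix
\section{Spaces with Ricci curvature bounded below}\label{app}

Let $X$ be a Ricci space of diameter at most $L$. For the definition of $\RCD$ spaces and for the non-collapsed theory, see \cite{AGS14,DG18}. We use the following facts.

\begin{enumerate}
\item[(F1)] The Bishop--Gromov and Poincar\'e inequalities hold, and $\m$ is Ahlfors regular \cite{Stu06,Raj12,DG18}. Every point $z$ is joined to almost every $y$ by a unique geodesic $\gamma_{z,y}:[0,1]\to X$. For Borel sets $F$,
\[
\m\{y:\gamma_{z,y}(t)\in F\}\le K(t)\,\m(F),
\]
where $K(t)\le Ct^{-n}$ for $0<t\le1$, $K(t)\le1+C(1-t)$ for $t\ge1/2$, and $C=C(n,L)$ \cite{Stu06,GRS16}.

\item[(F2)] In an $\RCD(K,n)$ space, the bisector $\{y:d(z,y)=d(z',y)\}$ of two distinct points is a null set. Otherwise, every transport plan from a bounded part of it to two equal masses at $z$ and $z'$ would be optimal, contrary to the uniqueness theorem of \cite{GRS16}. This argument is known from the study of isometry groups \cite{GS19}.

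\item[(F3)] Any sequence of rescalings $(X,d/r_j,\Hh^n,x_j)$, with $r_j\le L$, subconverges in the pointed measured Gromov--Hausdorff sense to an $\RCD$ space with reference measure $\Hh^n$. The volume density of such a space is lower semicontinuous, is at most $1$, and equals $1$ exactly at the regular points, which have full measure. A small ball has almost Euclidean volume if and only if it is Gromov--Hausdorff close to a Euclidean ball (after reducing the radius). In that case, a smaller concentric ball has a subset of almost full measure that embeds in $\R^n$ with bi-Lipschitz constant close to $1$ \cite{DG18,MN19}.

\item[(F4)] The heat kernel satisfies two-sided Gaussian bounds, which imply $-4t\log p_t\to d^2$ as $t\to0$. The spectrum is discrete, and eigenfunctions are Lipschitz and span a dense subspace of $C(X)$ and of $W^{1,2}(X)$. For $t\le1$, $\Lip P_tu\le Ct^{-1/2}\|u\|_\infty$. For large $b$, the Riesz transform $\nabla(b-\Delta)^{-1/2}$ is bounded on $L^s$ for all $1<s<\infty$ \cite{AGS14,JLZ16}. For $u\in BV(X)$, the slope of $P_tu$ is at most $\exp((n-1)t)P_t|Du|$; this follows from \cite{Sav14} by approximating $u$ with Lipschitz functions.
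\end{enumerate}

These facts show that a Ricci space is a singular manifold. Property (a) follows from (F1) and (F4). For (b), take for $X_\e$ the set where the density exceeds $1-\e'$, with $\e'$ small, and use (F3) and the Bishop--Gromov inequality. The complement of $X_\e$ lies in the singular set.

We also use two consequences of compactness.

\begin{enumerate}
\item[(F5)] Let $\e>0$. There is $\kappa=\kappa(X,\e)>0$ such that the following holds in every ball $B=B(x,r)$ with $r\le\diam X$.
\begin{enumerate}
\item[(i)] For all $z\in B$ outside a set of measure $\e\m(B)$, every ball $B(z,\varrho)$ with $\varrho\le\kappa r$ admits a map to $\R^n$ that changes distances by at most $\e\varrho$.
\item[(ii)] If $z,z'\in7B$ and $d(z,z')\ge\e r$, then $|d(z,y)-d(z',y)|>\kappa r$ for all $y\in B$ outside a set of measure $\m(B)/100$.
\end{enumerate}
\end{enumerate}

To prove them, suppose that there is a sequence of counterexamples with $\kappa\to0$, rescale, and pass to a limit by (F3). For (i), almost every point of the limit has density $1$. By volume convergence, at some fixed relative scale, most points of the approximating balls are centers of balls of almost Euclidean volume. The Bishop--Gromov inequality propagates this to all smaller scales, and (F3) applies. (Much sharper statements are proved in \cite{ABS19}.) For (ii), the limit would contain a bisector of positive measure, contrary to (F2).

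\end{document}
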